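\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{On the Distortion of Voting by Score-Based Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that voters and candidates lie in a metric space, and that voters rank
candidates by distance. The distortion of a voting rule is the worst-case ratio
between the voters' total distance to the winner and their total distance to the
best candidate. Every positional scoring rule has unbounded distortion, and so
does Single Transferable Vote, which applies Plurality repeatedly. We ask whether
repeated scoring and elimination can achieve constant distortion, and show that it
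can. Nanson's rule of 1882, which keeps discarding the candidates whose Borda
score is below average, has distortion at most $30$ for any number of candidates.

Our main theorem identifies the scoring systems for which this procedure has
constant distortion. Suppose that the scoring rules have a non-constant limit, in
which an $\alpha$ fraction of the ballot positions score above the mean and a
$\beta$ fraction score below it. Then the distortion is constant if and only if
$\sqrt\alpha+\sqrt\beta>1$. Discarding all below-average candidates at once is
essential: Baldwin's rule, which discards only the lowest Borda scorer in each
round, has distortion $\Theta(\sqrt{\log n})$ with $n$ candidates.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ranked ballot records which of two candidates a voter prefers, but not by how
much. The \emph{distortion} of a voting rule measures the welfare that the rule
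can lose for lack of this information \cite{PR06}. In the metric model of
Anshelevich et al.~\cite{ABP15}, voters and candidates are points of an unknown
metric space, voters prefer nearer candidates, and the goal is a candidate whose
total distance to the voters is small. No deterministic rule has distortion below
$3$ \cite{ABP15}, and rules designed for the purpose attain this bound
\cite{GHS20,KK22}.

Most of the traditional rules fare much worse. Copeland's rule has distortion $5$,
but with $n$ candidates, Plurality and Borda Count have distortion $2n-1$
\cite{ABP15}, and Ranked Pairs and the Schulze rule have distortion
$\Theta(\sqrt n)$ \cite{Kem20}. Skowron and Elkind~\cite{SE17} proved that no
positional scoring rule has constant distortion. They also found that repetition
helps. Single Transferable Vote (STV), which repeatedly removes the Plurality
loser, has distortion $O(\log n)$. However, its distortion is still
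$\Omega(\sqrt{\log n})$.

These results leave open whether a rule that only computes positional scores and
drops low scorers can have constant distortion. The oldest test cases are the two
elimination versions of Borda Count. \emph{Nanson's rule} \cite{Nan82} removes, in
each round, all candidates whose score is below the average. \emph{Baldwin's rule}
\cite{Bal26} removes one candidate with the lowest score. To our knowledge, the
metric distortion of neither rule had been determined.

We answer the question affirmatively, and for a whole family of rules. Any
positional voting system can take the place of Borda Count in Nanson's procedure;
we call the resulting rule \emph{mean elimination}. Its behavior depends on the
limit of the scoring rules as the number of candidates grows
(Section~\ref{sec:prelim} has the definitions). In that limit, let $\alpha$ and
$\beta$ be the fractions of ballot positions that earn more and less than the mean
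score, respectively.

Our main result (Theorem~\ref{thm:main} in Section~\ref{sec:main}) is that for a
non-constant limit, mean elimination has constant distortion exactly when
$\sqrt\alpha+\sqrt\beta>1$. If the limit is identically $0$ or $1$, the distortion
is unbounded. Thus, Nanson's rule has constant distortion, and so does mean
elimination in which voters approve a fixed fraction of the remaining candidates.
Mean elimination based on Plurality or Veto does not. The threshold is visible in
a simple family of ballots: if each voter gives $+1$ to her top $\gamma$ fraction
and $-1$ to her bottom $\gamma$ fraction of the candidates, then the distortion is
constant if and only if $\gamma>\frac14$.

In Section~\ref{sec:borda}, we examine Borda Count more closely. Nanson's rule has
distortion at most $30$, a constant that we do not claim to be tight. Baldwin's
rule has distortion $\Theta(\sqrt{\log n})$. The same scores therefore lead to
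distortion $\Theta(n)$, $\Theta(\sqrt{\log n})$ or $\Theta(1)$, depending on
whether one elects the highest scorer, drops the lowest, or drops everyone below
average.

The closest earlier characterization is due to Cheng et al.~\cite{CDK18}. They
consider a single round of scoring among candidates drawn i.i.d.\ from the voter
distribution, and show that every non-constant limit gives constant expected
distortion. Our guarantees hold for adversarially chosen candidates. We use their
notion of a limit scoring rule, as well as their technique of averaging scores
over the candidates in a ball that contains most voters. Our multi-round lower
bounds use the biased metrics of Charikar and Ramakrishnan~\cite{CR22}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Voters, Candidates, and Rankings}

An instance consists of $n$ candidates and finitely many voters in a pseudometric
space with distance $d$. The voters have non-negative weights summing to $1$, and
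probabilities and expectations refer to a voter drawn according to these weights.
Every voter has a strict ranking of the candidates along which distances do not
decrease. Equidistant candidates may appear in any order.

When we say that a group of voters ranks candidates at random, we mean that its
weight is divided among the rankings accordingly. The score comparisons on which
our lower bounds rely are strict. The weights can therefore be rounded to rational
numbers, which gives electorates of equally weighted voters.

\subsection{Cost and Distortion}

The \emph{cost} of candidate $i$ is $c_i=\mathbb E_v[d(v,i)]$. We write $o$ for a
candidate of minimum cost and $w$ for the winner. The \emph{distortion} of a rule
with $n$ candidates is the supremum of $c_w/c_o$ over all instances and all ways
of breaking ties, with $0/0=1$. The distortion is \emph{constant} if it is bounded
independently of $n$. Throughout, we abbreviate
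\[
  \rho_v=d(v,o) \quad\text{for voters } v,
  \qquad
  x_i=d(i,o) \quad\text{for candidates } i .
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every candidate $i$ has $c_i\le c_o+x_i$.
\item For every voter $v$ and all candidates $i,j$,
\begin{equation}\label{eq:reach}
  \text{if $v$ ranks $j$ ahead of $i$, then } x_j\le x_i+2\rho_v .
\end{equation}
\item For every $\varepsilon>0$, the voters with $\rho_v>c_o/\varepsilon$ have
total weight less than $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality, averaged over voters. The second
follows from $x_j-\rho_v\le d(v,j)\le d(v,i)\le x_i+\rho_v$. The third is Markov's
inequality, since $\mathbb E[\rho_v]=c_o$.
\end{proof}

For lower bounds, we need a converse of \eqref{eq:reach}. It is provided by the
biased metric construction of \cite{CR22}, whose short verification we include.

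\begin{lemma}\label{lem:realize}
Fix the voters' rankings, and let $x_i\ge0$ and $\rho_v\ge0$ be any numbers that
satisfy \eqref{eq:reach}, with $\min_i x_i=0$. Then the rankings are consistent
with a pseudometric in which some candidate has cost $\mathbb E[\rho_v]$, and every
candidate $j$ has cost at least $x_j-\mathbb E[\rho_v]$.
\end{lemma}

\begin{proof}
Let $d(v,j)=\rho_v+\min\{x_i : i=j \text{ or $v$ ranks $i$ after $j$}\}$. These
values do not decrease along the ranking of $v$, and \eqref{eq:reach} gives
$\max(\rho_v,\,x_j-\rho_v)\le d(v,j)\le\rho_v+x_j$. This implies both claims about
costs. It also implies that for all voters $u,v$ and candidates $i,j$,
\[
  d(v,j)\le\rho_v+\rho_u+(x_j-\rho_u)\le d(v,i)+d(u,i)+d(u,j).
\]
Hence, in the complete bipartite graph with these edge lengths, every edge is a
shortest path. The shortest-path distance is the desired pseudometric.
\end{proof}

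\subsection{Scoring Rules and Mean Elimination}

A \emph{positional voting system} specifies, for every $m\ge2$, a non-increasing
scoring rule $g_m:\{0,\dots,m-1\}\to[0,1]$ with $g_m(0)=1$ and $g_m(m-1)=0$. Let
$\mu_m=\frac1m\sum_k g_m(k)$ be its mean. For a set $A$ of $m$ candidates, let
$\pi_v^A(i)$ be the number of members of $A$ that $v$ ranks ahead of $i$. The
\emph{excess} of $i\in A$ is
\[
  e_A(i)=\mathbb E_v\bigl[g_m(\pi_v^A(i))\bigr]-\mu_m .
\]
The excesses of the members of $A$ sum to $0$.

\begin{definition}[Mean Elimination]
Initially, $A$ contains all candidates. A round is \emph{final} if $|A|=1$ or all
excesses are $0$; in that case, an arbitrary member of $A$ wins. In any other
round, the candidates with negative excess are removed from $A$ and those with
positive excess are kept. Candidates with zero excess may be kept or removed.
\end{definition}

Both conventions for zero excess occur in the literature \cite{Nio87}, and our
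results hold for either one. The next definition slightly relaxes the one in
\cite{CDK18}.

\begin{definition}[Consistency]
A positional voting system is \emph{consistent} if the step functions
$t\mapsto g_m(\lfloor tm\rfloor)$ converge almost everywhere on $[0,1)$ to a
non-increasing function $g$, the \emph{limit scoring rule}. With $\mu=\int_0^1g$,
we let $\alpha$ and $\beta$ be the lengths of the intervals $\{t: g(t)>\mu\}$ and
$\{t: g(t)<\mu\}$.
\end{definition}

We identify limit scoring rules that agree almost everywhere.

\begin{example}\label{ex:systems}
The following systems are consistent, however fractions of $m$ are rounded.
\begin{itemize}
\item Borda Count has $g(t)=1-t$ and $\alpha=\beta=\frac12$. Mean elimination is
Nanson's rule.
\item Approving the top $\gamma$ fraction of the candidates, for $0<\gamma<1$,
gives $\alpha=\gamma$ and $\beta=1-\gamma$.
\item For $0<\gamma\le\frac12$, the \emph{three-level system} awards $1$ to the
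top $\gamma$ fraction, $0$ to the bottom $\gamma$ fraction, and $\frac12$ to the
rest. It has $\alpha=\beta=\gamma$.
\item Plurality, and more generally approving $o(m)$ candidates, has $g\equiv0$.
Veto has $g\equiv1$. In both cases, $\alpha=\beta=0$.
\end{itemize}
\end{example}

We will keep track of scores through the functions
\[
  H_m(t)=\int_0^t\bigl(g_m(\lfloor sm\rfloor)-\mu_m\bigr)\,ds,
  \qquad
  H(t)=\int_0^t\bigl(g(s)-\mu\bigr)\,ds .
\]
They are concave and $1$-Lipschitz, and they vanish at $0$ and $1$. By dominated
convergence, $H_m\to H$ uniformly. We write $H[s,t]=\frac{H(t)-H(s)}{t-s}$ for the
slope of a chord, and likewise for $H_m$. By concavity, the slope does not increase
when either endpoint moves to the right. Note that $H_m[\frac im,\frac jm]$ is the
average of $g_m(k)-\mu_m$ over the positions $k=i,\dots,j-1$.

If $g$ is not constant, then $\alpha,\beta>0$. In that case, $H$ strictly increases
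on $[0,\alpha]$, is constant on the \emph{plateau} $[\alpha,1-\beta]$, and strictly
decreases on $[1-\beta,1]$.

\section{The Characterization of Constant Distortion}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a consistent positional voting system whose limit scoring rule is not a
constant strictly between $0$ and $1$. Mean elimination with this system has
constant distortion if and only if
\begin{equation}\label{eq:condition}
  \sqrt\alpha+\sqrt\beta>1 .
\end{equation}
\end{theorem}

The two directions are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}.
Condition~\eqref{eq:condition} says that the plateau is not too wide. In
particular, it holds whenever $\alpha,\beta>0$ and $\alpha+\beta=1$.

\begin{corollary}\label{cor:noplateau}
If the limit scoring rule equals its mean only on a set of measure zero, then mean
elimination has constant distortion.
\end{corollary}

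Among the systems of Example~\ref{ex:systems}, the corollary covers Borda Count
and approval of a fixed fraction. By the theorem, the three-level system has
constant distortion exactly when $\gamma>\frac14$, while Plurality and Veto have
unbounded distortion.

\subsection{Sufficiency}\label{sec:suff}

The optimum can fail to beat the mean only if about an $\alpha$ fraction of the
remaining candidates, or more, are close to him. From that round on, we follow the
share of nearby candidates. Almost all voters rank them ahead of the distant ones.
So if their share is $\varphi$, then about an $\alpha$ fraction of the field
survives nearby, while at most about a $1-\beta-\varphi$ fraction survives far
away. The share in the next round is thus roughly at least
$\alpha/(\alpha+1-\beta-\varphi)$. Condition~\eqref{eq:condition} states that this
map has no fixed point, so the distant candidates are gone after a bounded number
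of rounds.

We use the following notation, for a parameter $\varepsilon>0$ chosen in each
application. The \emph{core} consists of the voters with
$\rho_v\le c_o/\varepsilon$, and
\[
  B_k=\{j : x_j\le 2k\,c_o/\varepsilon\}, \qquad k=0,1,2,\dots
\]
By Lemma~\ref{lem:basic}, the core has weight more than $1-\varepsilon$, and every
core voter ranks all of $B_k$ ahead of all candidates outside $B_{k+1}$.

We first dispose of rounds with few candidates. The following lemma holds for
every positional voting system. In particular, mean elimination always has
distortion at most $1+2n^3$.

\begin{lemma}\label{lem:small}
If some round starts with at most $M$ candidates, one of whom is $o$, then
$x_w\le2M^3c_o$.
\end{lemma}

\begin{proof}
Assume that $M\ge2$, and set $\varepsilon=1/M^2$. Since $o\in B_0$, one of the $M$
sets $B_{k+1}\setminus B_k$ with $0\le k<M$ contains no remaining candidate. Fix
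such a $k$.

Consider this round or a later one, and suppose that $j$ of its $m$ candidates lie
in $B_k$, where $0<j<m$. A core voter ranks these $j$ candidates first, so she
contributes
\[
  \sum_{l<j}\bigl(g_m(l)-\mu_m\bigr)
  =\frac1m\sum_{l<j\le l'<m}\bigl(g_m(l)-g_m(l')\bigr)\ge\frac1M
\]
to their total excess. Any other voter contributes at least $-(M-1)$. The total
excess is therefore at least $(1-\varepsilon)/M-\varepsilon(M-1)=(M-1)/M^3>0$.
Hence the round is not final, and some candidate in $B_k$ survives it. It follows
that $w\in B_k$.
\end{proof}

For rounds with many candidates, we need a robust way to read the sign of an
excess off the shape of $H$. We postpone the proof of the next lemma to
Section~\ref{sec:signs}. From now on, $b=1-\beta$.

\begin{lemma}\label{lem:signs}
Let $0<\eta<\min(\alpha,\beta)$. There are $\delta\in(0,\eta/2]$, $\varepsilon>0$
and $m_0\ge2$ with the following property. Let $A$ be a set of $m\ge m_0$
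candidates, let $Y\subseteq A$ have size $ym\ge1$, and let $t\in[0,1]$ be a
multiple of $1/m$.
\begin{enumerate}
\item Suppose that voters of total weight at least $1-\varepsilon$ rank all of $Y$
among their top $tm$ members of $A$. If $t\le\alpha-\delta$, or if $t\le b+2\delta$
and $t-y\le\alpha-\eta$, then some member of $Y$ has positive excess.
\item Suppose that voters of total weight at least $1-\varepsilon$ rank no member
of $Y$ among their top $tm$ members of $A$. If $t\ge b+\delta$, or if
$t\ge\alpha-\delta$ and $t+y\ge b+\eta$, then some member of $Y$ has negative
excess.
\end{enumerate}
\end{lemma}

Now assume \eqref{eq:condition}. Then $g$ is not constant, and
$\beta>(1-\sqrt\alpha)^2$. The latter inequality reads $\alpha+b<2\sqrt\alpha$, so
\[
  \Delta:=\alpha-\frac{(\alpha+b)^2}{4}>0 .
\]
Fix $0<\eta<\min(\Delta/4,\beta)$, and note that $\eta<\alpha/4$. Take $\delta$,
$\varepsilon$ and $m_0$ from Lemma~\ref{lem:signs}. Define the core and the sets
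$B_k$ with this $\varepsilon$, and let $K=\lceil1/\delta\rceil$.

\begin{lemma}\label{lem:progress}
Suppose that a round starts with $m\ge m_0$ candidates, of which a fraction
$\varphi\ge\alpha-\delta$ lie in $B_k$, and that $w\notin B_{k+K}$. Then the round
is not final, at least $\alpha m/2$ candidates survive it, and at least a
$\varphi+\Delta/4$ fraction of the survivors lie in $B_{k+K}$.
\end{lemma}

\begin{proof}
Let $A$ be the set of candidates in the round. For some $l$ with $k\le l<k+K$, at
most $\delta m$ of them lie in $B_{l+1}\setminus B_l$. Write
\[
  N=A\cap B_l,\qquad F=A\setminus B_{l+1},\qquad
  \nu=\frac{|N|}{m},\qquad t=\frac{|A\cap B_{l+1}|}{m}.
\]
Then $\varphi\le\nu\le t\le\nu+\delta$ and $w\in F$. Every core voter ranks all of
$N$ among her top $tm$ candidates, and no member of $F$ among her top $\nu m$.

Let $Y'\subseteq F$ consist of the candidates with non-negative excess. It contains
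$w$, because $w$ is never removed. Since $\nu\ge\alpha-\delta$, the second part of
Lemma~\ref{lem:signs} forces
\begin{equation}\label{eq:far}
  \nu<b+\delta \qquad\text{and}\qquad |Y'|<(b+\eta-\nu)\,m .
\end{equation}
In particular, $t\le b+2\delta$.

Next, let $Y\subseteq N$ consist of the candidates with non-positive excess. If
$Y\neq\emptyset$, the first part of Lemma~\ref{lem:signs} forces
$t-|Y|/m>\alpha-\eta$. Whether or not $Y$ is empty, we obtain
\begin{equation}\label{eq:near}
  |N\setminus Y|\ge(\alpha-\eta-\delta)\,m\ge(\alpha-2\eta)\,m\ge\alpha m/2 .
\end{equation}
These candidates have positive excess, so the round is not final and they all
survive.

Every survivor outside $B_{k+K}$ belongs to $Y'$. By \eqref{eq:far} and
\eqref{eq:near}, the fraction of survivors inside $B_{k+K}$ is at least
$(\alpha-2\eta)/z$, where $z=\alpha+b-\eta-\nu\in(0,2]$. Finally,
$\nu z\le(\nu+z)^2/4\le\alpha-\Delta$, so
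\[
  \frac{\alpha-2\eta}{z}-\nu\ge\frac{\Delta-2\eta}{z}\ge\frac\Delta4 . \qedhere
\]
\end{proof}

To finish the proof of sufficiency, let $L=\lceil4/\Delta\rceil$ and
$M=\lceil m_0(2/\alpha)^L\rceil$. If $w\ne o$, there is a first round, with
candidate set $A$, in which $e_A(o)\le0$. If $|A|\le M$, then Lemma~\ref{lem:small}
gives $x_w\le2M^3c_o$.

Suppose that $|A|>M$. Every core voter ranks $o$ among her top $|A\cap B_1|$
candidates. The first part of Lemma~\ref{lem:signs}, applied to $Y=\{o\}$, shows
that $|A\cap B_1|>(\alpha-\delta)|A|$. If $w$ were outside $B_{1+LK}$, we could
apply Lemma~\ref{lem:progress} to $L$ consecutive rounds; the choice of $M$ ensures
that each of them has at least $m_0$ candidates. The result would be a fraction
larger than $L\Delta/4\ge1$, which is impossible. Hence $w\in B_{1+LK}$. In all
cases,
\[
  c_w\le c_o+x_w\le
  \Bigl(1+\max\Bigl\{2M^3,\ \frac{2(1+LK)}{\varepsilon}\Bigr\}\Bigr)\,c_o ,
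\]
and the factor is determined by the voting system alone.

\subsubsection{Proof of Lemma~\ref{lem:signs}}\label{sec:signs}

\begin{proof}
Both $H(\alpha-\eta)$ and $H(b+\eta)$ are smaller than $H(\alpha)=H(b)$. By
continuity, there is a $\delta\in(0,\eta/2]$ with $H(b+2\delta)>H(\alpha-\eta)$ and
$H(\alpha-\delta)>H(b+\eta)$. Then the slopes
\[
  H[\alpha-\delta,\alpha],\quad H[\alpha-\eta,b+2\delta]
  \qquad\text{and}\qquad
  H[b,b+\delta],\quad H[\alpha-\delta,b+\eta]
\]
are positive and negative, respectively. Let $4\varepsilon\le1$ be the smallest of
their absolute values. Choose $m_0$ so that for $m\ge m_0$, each of them differs
from the corresponding slope of $H_m$ by at most $2\varepsilon$.

A voter who ranks all of $Y$ among her top $tm$ candidates contributes at least
$H_m[t-y,t]$ to the average excess of $Y$. Under either condition of the first
part, the endpoints of $[t-y,t]$ lie weakly to the left of the respective endpoints
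of one of the first two chords. Her contribution is thus at least $2\varepsilon$.
Every other voter contributes at least $-1$, so the average excess of $Y$ is at
least $(1-\varepsilon)\cdot2\varepsilon-\varepsilon>0$.

A voter who ranks no member of $Y$ among her top $tm$ candidates contributes at
most $H_m[t,t+y]$. Under either condition of the second part, comparison with one
of the last two chords bounds this by $-2\varepsilon$. The average excess of $Y$ is
then at most $-(1-\varepsilon)\cdot2\varepsilon+\varepsilon<0$.
\end{proof}

\subsection{Necessity}\label{sec:nec}

If $g\equiv0$ or $g\equiv1$, then $\mu_n$ tends to $0$ or $1$, and a single round
already makes the distortion unbounded.

\begin{lemma}\label{lem:oneround}
Mean elimination with $n\ge2$ candidates has distortion at least
$2/\min(\mu_n,1-\mu_n)-1$.
\end{lemma}

\begin{proof}
Place the candidates at the points $0$ and $2$ of the real line. Voters of weight
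$1-\varepsilon$ are at $0$. The remaining voters are at $1$, and rank the
candidates at $2$ first. Everyone orders co-located candidates uniformly at random.

If there is only one candidate at $2$, his score is $\varepsilon$. So for
$\varepsilon>\mu_n$, all candidates at $0$ have negative excess. If instead there
is only one candidate at $0$, his score is $1-\varepsilon$, and his excess is
negative for $\varepsilon>1-\mu_n$. In both cases, the winner has cost
$2-\varepsilon$, while the optimum has cost $\varepsilon$.
\end{proof}

For the rest of the section, assume that $g$ is not constant and that
$\sqrt\alpha+\sqrt\beta\le1$. The map from Section~\ref{sec:suff} now has a fixed
point, so the share of nearby candidates can stay the same for arbitrarily many
rounds. In each round, the nearby candidates who are to be removed and the distant
candidates who are to survive both sit on the plateau of most ballots. A small
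group of voters can then decide their fate. Meanwhile, the nearby candidates drift
slowly away from the optimum.

Let $D$ be any positive integer. We will obtain distortion at least $D-1$, using
the following parameters.
\begin{itemize}
\item $\lambda=\sqrt\alpha\in(0,1)$ is the fraction of candidates that survive each
round. Since $(1-\lambda)^2\ge\beta$,
\begin{equation}\label{eq:plateau}
  \alpha=\lambda^2<\lambda<2\lambda-\lambda^2\le1-\beta .
\end{equation}
\item The numbers $h_1=H(\alpha)$, $h_2=H[\lambda^3,\lambda^2]$ and
$h_3=H(1-\lambda)$ all lie in $(0,1]$.
\item $\varepsilon=\min(\frac1{2D},\frac{h_1}4)$ and
$\varepsilon'=\varepsilon h_2/2$ are the weights of two small groups of voters.
\item $W$ is an integer larger than $1/\bigl((1-\lambda)^2\varepsilon'h_3\bigr)$.
Drifting by one unit of distance will take $W$ rounds.
\item $R=DW$ is the number of rounds that we control.
\item $M$ is a scale for the number of candidates. It is chosen last, and
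sufficiently large.
\end{itemize}

\begin{definition}\label{def:instance}
The candidates form \emph{near cohorts} $N_0,\dots,N_R$ and \emph{far cohorts}
$F_0,\dots,F_R$, of sizes
\begin{align*}
  |N_u|&=\lfloor M\lambda^{u+1}(1-\lambda)\rfloor, &
  |F_u|&=\lfloor M\lambda^{u}(1-\lambda)^2\rfloor \qquad (0\le u<R),\\
  |N_R|&=\lfloor M\lambda^{R+1}\rfloor, &
  |F_R|&=\lfloor M\lambda^{R}(1-\lambda)\rfloor .
\end{align*}
There are three groups of voters. The first two order the members of each cohort
uniformly at random.
\begin{enumerate}
\item The first group has weight $1-\varepsilon-\varepsilon'$. A voter draws
$s\in\{0,\dots,W-1\}$ uniformly, and assigns $N_u$ to block number
$\lfloor(u+s)/W\rfloor$. She lists the blocks in increasing order, and the cohorts
within each block by decreasing index. She ends with $F_R,\dots,F_0$.
\item The second group has weight $\varepsilon$, and ranks
$N_R,\dots,N_0,F_R,\dots,F_0$.
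\item The third group has weight $\varepsilon'$. It ranks all far candidates in
uniformly random order, followed by all near candidates in uniformly random order.
\end{enumerate}
\end{definition}

Set $x_j=u/W$ for $j\in N_u$, and $x_j=D$ for all far candidates. Set
$\rho_v=\frac12$ in the first group and $\rho_v=D/2$ in the other two. These numbers
satisfy \eqref{eq:reach}, and $\mathbb E[\rho_v]\le\frac12+\varepsilon D\le1$. By
Lemma~\ref{lem:realize}, the rankings are consistent with a pseudometric in which
$c_o\le1$, and every member of $N_R\cup F_R$ has cost at least $D-1$.

\begin{lemma}\label{lem:drift}
Let $M$ be sufficiently large. For every $t<R$, in the set
$A_t=\bigcup_{u\ge t}(N_u\cup F_u)$, the members of $N_t\cup F_t$ have negative
excess, and all other candidates have positive excess.
\end{lemma}

\begin{proof}
Rescale the positions in $A_t$ to $[0,1]$, and let $M\to\infty$. If a set of
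candidates is ordered uniformly at random and occupies an interval tending to
$[y,z]$, then the contribution to each member's excess tends to $H[y,z]$. There are
finitely many cohorts and values of $t$, so it is enough to show that the limiting
excesses have the stated signs.

In the limit, the near candidates make up a $\lambda$ fraction of $A_t$. The
cohorts $N_t$ and $F_t$ make up fractions $\lambda(1-\lambda)$ and $(1-\lambda)^2$.
We claim that for $u>t$, the average contributions of the three groups are as
follows.
\[
\begin{array}{c|ccc}
      & \text{first group} & \text{second group} & \text{third group}\\ \hline
  N_t & \le 1/\bigl((1-\lambda)^2W\bigr) & 0 & \le-h_3\\
  N_u & \ge0 & \ge h_2 & \ge-1\\
  F_t & \le-h_1 & \le-h_1 & \le1\\
  F_u & 0 & 0 & \ge h_3
\end{array}
\]
\begin{itemize}
\item The third group contributes $H[0,1-\lambda]=h_3/(1-\lambda)$ to every far
candidate, and $H[1-\lambda,1]=-h_3/\lambda$ to every near candidate.

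\item The first two groups place $F_u$ inside $[\lambda,2\lambda-\lambda^2]$, which
is part of the plateau by \eqref{eq:plateau}. They place $F_t$ on
$[2\lambda-\lambda^2,1]$, where the slope is $-h_1/(1-\lambda)^2$. They place all
near cohorts inside $[0,\lambda]$, where slopes are non-negative.

\item The second group places $N_t$ on $[\lambda^2,\lambda]$, which is part of the
plateau. It places $N_u$ on $[\lambda^{u-t+2},\lambda^{u-t+1}]$ if $u<R$, and on
$[0,\lambda^{R-t+1}]$ if $u=R$. By concavity, the slope there is at least
$H[\lambda^3,\lambda^2]=h_2$.

\item It remains to bound what the first group contributes to $N_t$. Let $i$ be the
number of integers $u>t$ with
$\lfloor(u+s)/W\rfloor=\lfloor(t+s)/W\rfloor$. Then $i$ is uniform on
$\{0,\dots,W-1\}$. The cohorts ahead of $N_t$ are the $N_u$ with
$t<u\le\min(t+i,R)$, so the interval of $N_t$ starts at or after
$\alpha(1-\lambda^i)$. Since $H$ is $1$-Lipschitz and attains its maximum at
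$\alpha$, the slope on this interval is at most
$\alpha\lambda^i/(\lambda(1-\lambda))\le\lambda^i/(1-\lambda)$. Averaging over $i$
gives the entry in the table.
\end{itemize}

We now weight the columns. The limiting excess in $N_t$ is at most
$1/((1-\lambda)^2W)-\varepsilon'h_3<0$, and in $N_u$ it is at least
$\varepsilon h_2-\varepsilon'>0$. In $F_t$, it is at most
$-(1-\varepsilon')h_1+\varepsilon'<0$, and in $F_u$ it is at least
$\varepsilon'h_3>0$.
\end{proof}

By Lemma~\ref{lem:drift} and induction, the candidates left after $R$ rounds are
exactly $N_R\cup F_R$. Whichever of them wins, the distortion is at least $D-1$.
Since $D$ was arbitrary, this completes the proof of Theorem~\ref{thm:main}.

\section{Elimination with Borda Scores}\label{sec:borda}

Borda scores are sums of pairwise comparisons, which permits more explicit bounds.
Let $s_{ij}$ be the weight of the voters who rank $i$ ahead of $j$, and set
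$s_{ii}=\frac12$. Under Borda Count, the excess $e_A(i)$ has the same sign as
$\sigma_A(i)-\frac12$, where
\[
  \sigma_A(i)=\frac1{|A|}\sum_{j\in A}s_{ij}.
\]

\subsection{Nanson's Rule}

\begin{theorem}\label{thm:nanson}
For every number of candidates, Nanson's rule has distortion at most $30$.
\end{theorem}

Only two rounds matter. When the optimum first fails to beat the mean, about half
of the field must be close to him, and about half must be nearly as far out as the
winner. Most of the first half survives that round and most of the second half
does not, so a distant winner cannot survive the next one.

\begin{proof}
By Theorem~\ref{thm:main}, $c_o=0$ implies $c_w=0$, so we may scale to $c_o=1$. It
suffices to show that $x_w<29$. Suppose otherwise. Let $p=\Pr[2\rho_v>4]$ and
$q=\Pr[2\rho_v\ge21]$. Then $q\le p<\frac12$ and
$4p+17q\le\mathbb E[2\rho_v]=2$. Consequently,
\begin{equation}\label{eq:pq}
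  q\le\tfrac2{21} \qquad\text{and}\qquad 1-2p\ge\tfrac{17}2\,q .
\end{equation}

Let $A$ be the candidate set of the first round in which $\sigma_A(o)\le\frac12$.
Split it into
\[
  N=\{j\in A: x_j\le4\},\qquad F=\{j\in A: x_j\ge x_w-4\},\qquad
  Z=A\setminus(N\cup F),
\]
and let $\nu,\varphi,\zeta$ be their sizes divided by $|A|$. By \eqref{eq:reach},
$s_{ji}\le q$ for $j\in F$ and $i\in N$, while $s_{jo}\le p$ and $s_{wj}\le p$ for
$j\in Z$. The inequalities $\sigma_A(o)\le\frac12\le\sigma_A(w)$ therefore give
\begin{equation}\label{eq:halves}
  \nu+p\zeta+q\varphi\ge\tfrac12, \qquad \varphi+p\zeta+q\nu\ge\tfrac12 .
\end{equation}
Adding them yields $\zeta\le q/(1+q-2p)$. With $a=1-2p>0$, it follows that
\[
  \theta:=2q+2(p-q)\zeta\le\frac{q(1+a)}{q+a}.
\]
If $q=0$, then $\theta=0$. Otherwise, the right-hand side decreases in $a$, and
\eqref{eq:pq} gives $\theta\le(2+17q)/19\le\frac4{21}$. Using
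$\nu+\varphi+\zeta=1$, we can now rewrite \eqref{eq:halves} as
\begin{equation}\label{eq:large}
  (1-q)\min(\nu,\varphi)\ge\frac{1-\theta}2\ge\frac{17}{42}.
\end{equation}

Suppose that $y|A|$ members of $N$ have $\sigma_A\le\frac12$. If $y>0$, their
average value of $\sigma_A$ is at least $y/2+(1-q)\varphi$, counting only
comparisons among themselves and against $F$. So \eqref{eq:large} implies
$y\le\frac4{21}$. Similarly, suppose that $y'|A|$ members of $F$ have
$\sigma_A\ge\frac12$. Their average value of $1-\sigma_A$ is at least
$y'/2+(1-q)\nu$, so $y'\le\frac4{21}$.

Since $\nu>y$, the round is not final. The set $A'$ of survivors contains at least
$(\nu-y)|A|$ members of $N$ and at most $y'|A|$ members of $F$. The winner must
have $\sigma_{A'}(w)\ge\frac12$, and he loses every comparison with a member of
$Z$. Hence
\[
  0\le\frac2{|A|}\sum_{j\in A'}\Bigl(s_{wj}-\frac12\Bigr)\le y'-(1-2q)(\nu-y).
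\]
By \eqref{eq:large}, $\nu\ge\frac{17}{42}(1+q)$. Substituting this and the bounds on
$y$ and $y'$, we obtain
\[
  8\ge(1-2q)(9+17q)=9-q-34q^2 .
\]
But $q+34q^2\le\frac{178}{441}<1$ by \eqref{eq:pq}, a contradiction.
\end{proof}

\subsection{Baldwin's Rule}

Baldwin's rule removes one candidate of minimum Borda score in each round, until a
single candidate is left. Here it is convenient to measure the score by
$\tau_A(i)=\sigma_A(i)-\frac1{2|A|}$, the expected fraction of $A$ that a voter
ranks after $i$.

\begin{theorem}\label{thm:baldwin}
With $n$ candidates, Baldwin's rule has distortion $\Theta(\sqrt{\log n})$.
\end{theorem}

If $c_o=1$, then only an $O(1/D)$ fraction of the voters can favor candidates at
distance $D$ from $o$ over the nearby ones. Nearby candidates can therefore be
removed only when their scores are $O(1/D)$. We will see that at this rate, the
field shrinks by a factor $e^{\Theta(D)}$ for each unit of distance cleared, so
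that reaching distance $D$ takes $e^{\Theta(D^2)}$ candidates. The two lemmas below
make this precise, and together they prove the theorem.

\begin{lemma}\label{lem:baldwin-upper}
Baldwin's rule has distortion $O(\sqrt{\log n})$.
\end{lemma}

\begin{proof}
If $c_o=0$, then all voters rank the candidates with $x_j=0$ first, and one of
those candidates wins. So assume that $c_o=1$. Write $D=x_w$, and assume that
$D>512$. Call a candidate $i$ \emph{near} if $x_i<D/2-8$.

Consider a round that removes a near candidate $i$ from the set $A$. Let $\theta$
be the fraction of $A$ with $x_j>x_i+8$. We claim that
\begin{equation}\label{eq:lowscore}
  \theta\le\frac{256}D<\frac12 \qquad\text{and}\qquad \tau_A(i)\le\frac{192}D .
\end{equation}
The voters with $\rho_v\le4$ rank $i$ ahead of all these candidates, so
$\tau_A(i)\ge\frac34\theta$. Divide $[D/2,D)$ into eight half-open intervals of
length $D/16$. One of them, say $[z-D/16,z)$, contains the values $x_j$ of at most
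a $\theta/8$ fraction of $A$. The set $F=\{j\in A: x_j\ge z\}$ contains $w$ and has
at most $\theta|A|$ members. By \eqref{eq:reach} and Markov's inequality,
$s_{jl}\le32/D$ whenever $j\in F$ and $x_l<z-D/16$. The average score in $F$ is
therefore at most $\theta/2+\theta/8+32/D$. Since $i$ has the lowest score,
\[
  \tfrac34\theta\le\tau_A(i)\le\tfrac58\theta+\tfrac{32}D ,
\]
which implies \eqref{eq:lowscore}.

Let $K=\lfloor D/25\rfloor$, so that $12K<D/2-8$. For $0\le k\le K$, let $T_k$ be
the round in which the last candidate with $x_j\le12k$ is removed. By
\eqref{eq:lowscore}, more than half of the candidates present at the start of round
$T_k$ have $x_j\le12k+8$. There are at least two of them, so $T_{k+1}>T_k$ for
$k<K$.

Fix $k<K$ and a voter $v$ with $\rho_v\le2$. Let $P$ be the shortest prefix of her
full ranking that contains all candidates with $x_j\le12k+8$, and let $Q$ consist
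of the other candidates. By \eqref{eq:reach}, all members of $P$ have
$x_j\le12(k+1)$. Thus they are near, they are all gone after round $T_{k+1}$, and
$w\in Q$.

At the start of round $T_k$, more candidates remain in $P$ than in $Q$. Consider
the last round at whose start at least as many remain in $P$ as in $Q$. Because
each round removes one candidate, the two numbers are then equal, say to $r\ge1$.
Each of these $r$ members of $P$ is subsequently removed from a set $A$ of size at
most $2r$, at least half of which lies in $Q$ and is thus ranked after him by $v$.
So $v$ contributes at least $r\cdot\frac12\cdot\frac1{2r}=\frac14$ to
\[
  S_k=\sum\frac{\tau_A(i)}{|A|},
\]
where the sum is over those rounds from $T_k$ to $T_{k+1}$ that remove a near
candidate $i$, and $A$ is the candidate set of the round.

The voters with $\rho_v\le2$ have weight at least $\frac12$, so $S_k\ge\frac18$.
Each round appears in at most two of the sums $S_k$. Using \eqref{eq:lowscore} once
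more,
\[
  \frac K8\le\sum_{k<K}S_k\le2\cdot\frac{192}D\sum_{m=2}^n\frac1m
  \le\frac{384\ln n}D .
\]
Hence $D=O(\sqrt{\log n})$, and $c_w\le1+D$.
\end{proof}

\begin{lemma}\label{lem:baldwin-lower}
Baldwin's rule has distortion at least $\sqrt{(\ln n)/3}-1$.
\end{lemma}

\begin{proof}
Let $D=\sqrt{(\ln n)/3}$; we may assume that $D\ge1$. Name the candidates
$1,\dots,n$, and set $x_k=\ln(n/k)/(3D)$, so that $x_n=0$ and $x_1=D$.

Voters of weight $1/D$ rank the candidates in the order $1,2,\dots,n$, and have
$\rho_v=D/2$. Each of the other voters draws $s$ uniformly from $[0,1)$ and assigns
candidate $k$ to block number $\lfloor x_k+s\rfloor$. She lists the blocks in
increasing order, and the candidates within a block by increasing $k$. These voters
have $\rho_v=\frac12$. Then \eqref{eq:reach} holds and $\mathbb E[\rho_v]\le1$. By
Lemma~\ref{lem:realize}, it suffices to show that candidate $1$ wins. For this, we
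show that $m$ is the unique lowest scorer in $A=\{1,\dots,m\}$, for every $m\ge2$.

A voter ranks $m$ ahead of $k<m$ only if she is of the second kind and assigns the
two candidates to different blocks. Hence
\[
  s_{mk}\le x_k-x_m=\frac{\ln(m/k)}{3D}.
\]
Since $\sum_{k\le m}\ln(m/k)=\ln(m^m/m!)\le m$, we get $\tau_A(m)\le\frac1{3D}$.
For $k\le m/2$, the voters of the first kind alone ensure that
$\tau_A(k)\ge\frac1{2D}>\tau_A(m)$.

Now let $m/2<k<m$, so that $\ln(m/k)\le(m-k)/k<2(m-k)/m$. A voter of the first kind
contributes $(m-k)/m$ to $\tau_A(k)-\tau_A(m)$. Any voter contributes at least
$-1$, and she contributes a negative amount only if she ranks $m$ ahead of $k$.
Therefore,
\[
  \tau_A(k)-\tau_A(m)\ge\frac{m-k}{Dm}-s_{mk}
  >\frac{m-k}{Dm}-\frac{2(m-k)}{3Dm}>0 . \qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Positional scores can guarantee constant distortion against adversarial candidates,
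provided that they are recomputed round by round and compared with their mean.
For a non-constant limit scoring rule, the guarantee holds exactly when
$\sqrt\alpha+\sqrt\beta>1$. In particular, it holds for Nanson's rule. It fails for
Baldwin's rule, although the two use the same scores and both elect a Condorcet
winner whenever there is one.

Theorem~\ref{thm:main} does not cover systems whose limit is a constant strictly
between $0$ and $1$, such as the one in which each voter approves one candidate and
vetoes another. Nor does it determine how fast the distortion grows when
\eqref{eq:condition} fails.

The exact distortion of Nanson's rule also remains open. The rule depends only on
the pairwise vote counts, so its distortion exceeds $3.11$ by the lower bound of
Charikar et al.~\cite{CRTW25} for all deterministic rules of that kind. Our upper
bound of $30$ uses only two of the rounds that the winner has to survive, and an
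analysis of the later rounds may well reduce it. More broadly, it would be useful
to know which scoring system gives mean elimination its smallest distortion, and
how close to $3$ that value is.

\end{document}
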